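\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand\Q{{\bf Q}}
\newcommand\N{{\bf N}}
\newcommand\A{{\bf A}}
\newcommand\G{{\bf G}}
\newcommand\Pv{{\bf P}}
\newcommand\U{{\bf U}}
\newcommand\n{{\bf n}}
\newcommand\x{{\bf x}}
\newcommand\y{{\bf y}}
\newcommand\z{{\bf z}}
\newcommand\e{{\bf e}}
\newcommand\f{{\bf f}}
\newcommand\vv{{\bf v}}
\newcommand\I{{\bf I_{LG}}}
\newcommand\Acal{{\cal A}}
\newcommand\Ccal{{\cal C}}
\newcommand\Rr{{\mathbb R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{A short variational proof that global Landau-de Gennes minimizers
are not uniaxial at low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Preliminaries}
\label{sec:prelim}

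Consider a nematic droplet occupying the ball $B(0,R_0)\subset\Rr^3$. Its
configurations are maps into the five-dimensional space $S_0$ of symmetric,
traceless $3\times3$ matrices, with inner product $\Pv:\Q=\tr(\Pv\Q)$. The
Landau-de Gennes energy is
\begin{equation}\label{eq:LG}
\I[\Q]=\int_{B(0,R_0)}\frac L2|\nabla\Q|^2-\frac{a^2}{2}\tr\Q^2
-\frac{b^2}{3}\tr\Q^3+\frac{c^2}{4}\left(\tr\Q^2\right)^2\,dV .
\end{equation}
The positive constants $L,b,c,R_0$ are fixed, and low temperatures correspond
to large $a>0$. Radial anchoring is imposed through the admissible space
\begin{equation}\label{eq:A}
\Acal=\left\{\Q\in W^{1,2}(B(0,R_0);S_0);\
\Q=s_+\Big(\frac{\x\otimes\x}{|\x|^2}-\frac{\mathbf I}{3}\Big)
\text{ on }\partial B(0,R_0)\right\},
\end{equation}
where $s_+=\big(b^2+\sqrt{b^4+24a^2c^2}\big)/(4c^2)$. Following \cite{hm}, we
call $\Q\in\Acal$ \emph{purely uniaxial} if
\begin{equation}\label{eq:uni}
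\Q=s\Big(\n\otimes\n-\frac{\mathbf I}{3}\Big)
\quad\text{for some } s:B(0,R_0)\to\Rr
\text{ and }\n\in W^{1,2}(B(0,R_0);S^2).
\end{equation}

We re-scale essentially as in \cite{cl,hmp}. Write $B_r=B(0,r)$, $B=B_1$ and
$\Q(R_0\x)=\sqrt{2/3}\,s_+\bar\Q(\x)$. Since $2c^2s_+^2=b^2s_++3a^2$,
\begin{equation}\label{eq:scale}
\I[\Q]=\tfrac13LR_0s_+^2\,E[\bar\Q;B]+\text{constant},
\end{equation}
where, omitting the bars,
\begin{gather}
E[\Q;\Omega]=\int_\Omega|\nabla\Q|^2+\frac{(1-|\Q|^2)^2}{\eps^2}
+\kappa\,g(\Q)\,dV,\qquad
g(\Q)=1+3|\Q|^4-4\sqrt6\tr\Q^3,\label{eq:E}\\
\eps=\frac{\sqrt{2L}}{aR_0},\qquad
\kappa=\frac{b^2s_+R_0^2}{18L}=O(\eps^{-1})\quad\text{as }a\to\infty .
\label{eq:kappa}
\end{gather}
On $S_0$ we have $\sqrt6\,|\tr\Q^3|\le|\Q|^3$, because the characteristic
polynomial has non-negative discriminant. Hence $g\ge0$ everywhere, and
$g(\Q)\le8$ if $|\Q|\le1$.

For a unit-vector field $\n$, set
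$\N(\n)=\sqrt{3/2}\,(\n\otimes\n-\mathbf I/3)$. Then
\[
|\N(\n)|=1,\qquad \sqrt6\tr\N(\n)^3=1,\qquad |\nabla\N(\n)|^2=3|\nabla\n|^2 .
\]
A re-scaled map is admissible if it belongs to $W^{1,2}(B;S_0)$ and agrees on
$\partial B$ with $\Q^0=\N(\x/|\x|)$. Let $m=m(a)$ be the infimum of
$E[\,\cdot\,;B]$ over admissible maps. Since $|\nabla\Q^0|^2=6/|\x|^2$,
\begin{equation}\label{eq:24pi}
E[\Q^0;B_r]=24\pi r\qquad\text{and}\qquad m\le24\pi .
\end{equation}
We need one classical inequality, due to Brezis, Coron and Lieb \cite{bcl}.
The proof given here is Lin's \cite{lin}.

\begin{proposition}\label{prop:lin}
If $\vv\in W^{1,2}(B;S^2)$ and $\vv=\x$ on $\partial B$, then
$\int_B|\nabla\vv|^2\ge8\pi$.
\end{proposition}

\textit{Proof:} The matrix $\nabla\vv$ is singular because $|\vv|=1$. If
$0,\mu_1,\mu_2$ are its complex eigenvalues, then
\[
(\tr\nabla\vv)^2-\tr\big((\nabla\vv)^2\big)=2\mu_1\mu_2
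\le|\mu_1|^2+|\mu_2|^2\le|\nabla\vv|^2 .
\]
The left-hand side is twice a sum of $2\times2$ minors, so its integral
depends only on the boundary values. For the map $\x\mapsto\x$ this integral
is $6|B|=8\pi$. $\Box$

\section{Statement of main results}
\label{sec:main}

Our purpose is to give a short proof of the main theorem of Henao and Majumdar
\cite{hm}.

\begin{theorem}\label{thm:1}
There exists $a_0=a_0(L,b,c,R_0)$ such that, for $a\ge a_0$, no global
minimizer of $\I$ in $\Acal$ is purely uniaxial.
\end{theorem}

\textit{Comment: The condition $\n\in W^{1,2}$ in (\ref{eq:uni}) is part of
the statement in \cite{hm}. Section~\ref{sec:director}, which is independent
of the proof, shows that it can be dropped from Theorem~\ref{thm:1}.}

\medskip
The earlier proofs follow two routes. The first shows that a uniaxial
minimizer is the radial hedgehog and then invokes the instability of the
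hedgehog \cite{gm,am}. The symmetry is obtained in \cite{hm}, asymptotically,
by a division trick from Ginzburg-Landau theory. Lamy \cite{lamy} obtains it
for all uniaxial critical points, from analyticity and the overdetermined
system satisfied by $(s,\n)$. The second route, due to Contreras and Lamy
\cite{cl} and refined in \cite{hmp}, shows that minimizers do not vanish, on
general domains. It combines a blow-up and a blow-down with a monotonicity
formula, strong and uniform convergence theorems for Ginzburg-Landau
minimizers, and the smoothness of minimizing harmonic maps into $S^4$
\cite{su}. Both routes give structural information that we do not recover.

Our proof uses only comparisons of energies. It needs no Euler-Lagrange
equation, regularity theory, monotonicity formula, symmetry result or
information on the hedgehog profile. We estimate one weighted integral $J$ of
$s^2|\nabla\n|^2$ over a small cube in two ways:
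\begin{itemize}
\item[(i)] comparison with ten explicit competitors gives $J\le2+o(1)$ on
every cube;
\item[(ii)] Brouwer's theorem gives a cube on which $\n$ has weighted mean
zero, and the first two Dirichlet eigenvalues of the cube then give
$J\ge\frac{25}{12}-o(1)$.
\end{itemize}
The devices themselves are classical. Step (i) is a finite version of the
averaged second variation for maps into spheres \cite{leung,su}. In step (ii),
centring a trial function by a topological argument is familiar from
eigenvalue estimates \cite{weinberger,hersch}, as is multiplying it by the
first eigenfunction \cite{ppw}, and detecting degree by local averages is the
idea behind \cite{bn}. Li \cite{li} has recently played averaged stability
against Poincar\'e inequalities for homogeneous harmonic maps. In two
dimensions, Canevari \cite{canevari} excludes uniaxial minimizers by a
different energy comparison.

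Since no equation is used, the argument applies unchanged to almost
minimizers. It gives the following energy gap, which contains
Theorem~\ref{thm:1} and which, to our knowledge, is new.

\begin{theorem}\label{thm:2}
There exist $a_0,\gamma>0$, depending only on $L,b,c,R_0$, such that
\[
\I[\Q]\ge\inf_{\Acal}\I+\gamma\,a^{3/2}
\]
for every $a\ge a_0$ and every purely uniaxial $\Q\in\Acal$.
\end{theorem}

We argue by contradiction, in the re-scaled variables. Limits and the symbol
$o(\cdot)$ refer to the sequence in the next proposition, whose index we
suppress.

\begin{proposition}\label{prop:seq}
Suppose that Theorem~\ref{thm:2} is false. Then, along a sequence
$a\to\infty$, there are admissible maps $\Q=s\N(\n)$, with
$\n\in W^{1,2}(B;S^2)$, such that
\begin{itemize}
\item[(i)] $\delta:=E[\Q;B]-m=o(\sqrt\eps)$;
\item[(ii)] $s\in W^{1,2}(B;[0,1])$, and $s=1$, $\n=\x$ on $\partial B$;
\item[(iii)] $m\to24\pi$ and $\int_B(1-s^2)^2=o(\eps^2)$.
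\end{itemize}
\end{proposition}

\textit{Proof of (i):} Along some sequence $a\to\infty$ there are purely
uniaxial maps with $\I[\Q]-\inf_\Acal\I=o(a^{3/2})$. Now use
(\ref{eq:scale}), noting that $s_+$ and $1/\eps$ are both of order $a$. $\Box$

\textit{Proof of (ii):} Write $\N=\N(\n)$. Since $\N:\nabla\N=0$, the product
$s=\Q:\N$ has gradient $\N:\nabla\Q\in L^2$, and
\begin{equation}\label{eq:split}
|\nabla\Q|^2=|\nabla s|^2+3s^2|\nabla\n|^2 .
\end{equation}
On $\partial B$ we have $s\N(\n)=\N(\x)$. Comparing traces of cubes gives
$s=1$, and so $\n\cdot\x=\pm1$. An integer-valued function in
$H^{1/2}(\partial B)$ is constant \cite{brezis}. Hence, changing $\n$ to $-\n$
if necessary, $\n=\x$ on $\partial B$. Finally, we replace $s$ by
$\min\{|s|,1\}$. By (\ref{eq:split}) and the formula $g(s\N)=1+3s^4-4s^3$,
this does not increase the energy, so (i) is preserved. $\Box$

\textit{Proof of (iii):} By (i) and (\ref{eq:24pi}), the energies are bounded.
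Thus $s\to1$ in $L^2$ and, by (\ref{eq:split}), $s\n$ is bounded in $W^{1,2}$.
Pass to a subsequence along which $s\n\to\vv$ weakly in $W^{1,2}$ and almost
everywhere. Then $|\vv|=1$ in $B$, $\vv=\x$ on $\partial B$, and
$\Q\to\N(\vv)$ almost everywhere and weakly in $W^{1,2}$.
Proposition~\ref{prop:lin} gives
$\liminf\int_B|\nabla\Q|^2\ge3\int_B|\nabla\vv|^2\ge24\pi$. Both claims now
follow from
\[
\int_B|\nabla\Q|^2+\frac1{\eps^2}\int_B(1-s^2)^2\le m+\delta\le24\pi+o(1).
\qquad\Box
\]

\section{Non-minimality of uniaxial Landau-de Gennes configurations}
\label{sec:proof}

Let $\Q=s\N(\n)$ be as in Proposition~\ref{prop:seq}. Extend $s$ by $1$ and
$\n$ by $\x/|\x|$ outside $B$. The extensions belong to
$W^{1,2}_{\rm loc}(\Rr^3)$, and $\Q=\Q^0$ outside $B$.

Put $\theta=5/6$ and $D=\{s<\theta\}$. Proposition~\ref{prop:seq} (iii) gives
$|D|=o(\eps^2)$. We can therefore choose lengths $\ell>0$ with
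\begin{equation}\label{eq:ell}
|D|^{1/4}+\delta=o(\ell)\qquad\text{and}\qquad\ell=o(\sqrt\eps),
\end{equation}
for instance the geometric mean of $\sqrt\eps$ and $|D|^{1/4}+\delta+\eps$.
At this scale, both the set $D$ and the term $\kappa g$ will be negligible.

The Dirichlet eigenvalues of $-\Delta$ on the cube
$K=(-\frac\pi2,\frac\pi2)^3\subset B_3$ are the sums of three positive
squares. The first is $3$ and is simple, and the next is $6$. The first
eigenfunction $\eta(\z)=(2/\pi)^{3/2}\cos z_1\cos z_2\cos z_3$, extended by
zero outside $K$, satisfies
\[
0\le\eta\le1,\qquad\int_K\eta^2=1,\qquad\int_K|\nabla\eta|^2=3 .
\]
Given a centre $\y\in\Rr^3$, we write $\hat u(\z)=u(\y+\ell\z)$ for any
function $u$, and define
\begin{equation}\label{eq:J}
J(\y)=\int_K\eta^2\hat s^2|\nabla\hat\n|^2\,d\z .
\end{equation}

We begin with a pointwise computation. Fix an orthonormal basis
$\A_1,\dots,\A_5$ of $S_0$, and let $\langle\cdot\rangle$ denote the mean over
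the ten matrices $\A=\pm\A_i$.

\begin{lemma}\label{lem:mean}
Let $\N$ be a $W^{1,2}_{\rm loc}$ map into the unit sphere of $S_0$, let
$\phi$ be a Lipschitz function with $0\le\phi\le t\le\frac12$, and set
$\N_\A=(\N+\phi\A)/|\N+\phi\A|$. There is an absolute constant $C_0$ such
that, almost everywhere,
\[
\big\langle|\nabla\N_\A|^2\big\rangle-|\nabla\N|^2
\le\frac{4+C_0t}{5}\,|\nabla\phi|^2-\frac{2-C_0t}{5}\,\phi^2|\nabla\N|^2 .
\]
\end{lemma}

\textit{Proof:} Let $\alpha=\A:\N$ and
$w=|\N+\phi\A|^2=1+2\alpha\phi+\phi^2\ge\frac14$. Then
\[
|\nabla\N_\A|^2=\frac{|\nabla\N|^2+2\nabla\alpha\cdot\nabla\phi+|\nabla\phi|^2}{w}
-\frac{|\phi\nabla\alpha+(\alpha+\phi)\nabla\phi|^2}{w^2}.
\]
Insert $w^{-1}=1-2\alpha\phi+(4\alpha^2-1)\phi^2+O(\phi^3)$. Since
$|\alpha|\le1$ and $|\nabla\alpha|\le|\nabla\N|$, we get
\begin{align*}
|\nabla\N_\A|^2-|\nabla\N|^2
={}&2\nabla\alpha\cdot\nabla\phi-2\alpha\phi|\nabla\N|^2
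-6\alpha\phi\,\nabla\alpha\cdot\nabla\phi\\
&+(1-\alpha^2)|\nabla\phi|^2
+\phi^2\big[(4\alpha^2-1)|\nabla\N|^2-|\nabla\alpha|^2\big]\\
&+O(t)\big(|\nabla\phi|^2+\phi^2|\nabla\N|^2\big).
\end{align*}
The first line has mean zero, because $\alpha$ is odd in $\A$ and
$\langle\alpha\nabla\alpha\rangle=\frac15\N:\nabla\N=0$. In the second line,
use $\langle\alpha^2\rangle=\frac15$ and
$\langle|\nabla\alpha|^2\rangle=\frac15|\nabla\N|^2$. $\Box$

\begin{proposition}\label{prop:upper}
For every sequence of centres with $|\y|\le1+3\ell$, we have
$\limsup J(\y)\le2$.
\end{proposition}

\textit{Proof:} Fix $t\in(0,\frac12]$ with $C_0t<2$. Take $\N=\N(\n)$ and
$\phi(\x)=t\,\eta((\x-\y)/\ell)$ in Lemma~\ref{lem:mean}, and define
$\Q_\A=s\N_\A$. This map agrees with $\Q$ outside the cube $\y+\ell K$.

The cube may protrude from $B$, but it lies in $B_\lambda$, where
$\lambda=1+6\ell$. Since $\Q^0$ is homogeneous of degree zero, the map
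$\x\mapsto\Q_\A(\lambda\x)$ is admissible. The dilation multiplies the
gradient term in (\ref{eq:E}) by $\lambda^{-1}$ and the non-negative bulk
terms by $\lambda^{-3}$. Hence $E[\Q_\A;B_\lambda]\ge\lambda m$. By
(\ref{eq:24pi}), $E[\Q;B_\lambda]=m+\delta+24\pi(\lambda-1)$. Subtracting,
\begin{equation}\label{eq:below}
E[\Q_\A;B_\lambda]-E[\Q;B_\lambda]\ge-\delta-6\ell\,(24\pi-m).
\end{equation}

On the other hand, $|\Q_\A|=|\Q|=s\le1$. So the term of order $\eps^{-2}$ is
unchanged, and $g$ increases by at most $8$ on a cube of volume
$\pi^3\ell^3$. Moreover,
$|\nabla\Q_\A|^2=|\nabla s|^2+s^2|\nabla\N_\A|^2$, and
\[
\int s^2|\nabla\phi|^2\le3t^2\ell,\qquad
\int s^2\phi^2|\nabla\N|^2=3t^2\ell\,J(\y).
\]
Lemma~\ref{lem:mean} therefore gives
\begin{equation}\label{eq:above}
\big\langle E[\Q_\A;B_\lambda]\big\rangle-E[\Q;B_\lambda]
\le\tfrac35t^2\ell\,\big[4+C_0t-(2-C_0t)J(\y)\big]+8\pi^3\kappa\ell^3 .
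\end{equation}
Combine (\ref{eq:below}) with (\ref{eq:above}) and divide by $\ell$. The
quantities $\delta/\ell$, $\kappa\ell^2$ and $24\pi-m$ tend to zero, by
(\ref{eq:ell}), (\ref{eq:kappa}) and Proposition~\ref{prop:seq} (iii). Thus
$\limsup J(\y)\le(4+C_0t)/(2-C_0t)$, and we let $t\to0$. $\Box$

\begin{proposition}\label{prop:lower}
There is a sequence of centres with $|\y|\le1+3\ell$ and
$\liminf J(\y)\ge3\theta^2$.
\end{proposition}

\textit{Proof:} Let $\sigma=\min\{s,\theta\}$, and consider the continuous
vector field
\[
\U(\y)=\int_K\eta^2(\z)\,(\sigma\n)(\y+\ell\z)\,d\z .
\]
If $|\y|=1+3\ell$, every $\x\in\y+\ell K$ satisfies $|\x|>1$ and
$\x\cdot\y>0$. There $\sigma\n=\theta\x/|\x|$, so $\U(\y)\cdot\y>0$. By
Brouwer's theorem, $\U$ has a zero in $B_{1+3\ell}$, which we take as the
centre $\y$. We may assume that $J_*=\liminf J(\y)$ is finite and, passing to
a subsequence, that $J(\y)\to J_*$.

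Outside $D$ we have $\sigma=\theta$ and $\nabla\sigma=0$ almost everywhere.
Since $\nabla s$ is bounded in $L^2$, (\ref{eq:ell}) gives
\begin{equation}\label{eq:sigma}
|\{\hat\sigma\ne\theta\}|=\frac{|D|}{\ell^3}\to0,\qquad
\int_K|\nabla\hat\sigma|\le\frac1{\ell^2}\int_D|\nabla s|
\le\frac{|D|^{1/2}}{\ell^2}\,\|\nabla s\|_{L^2}\to0 .
\end{equation}
The map $\f=\eta\hat\sigma\hat\n$ vanishes outside $K$, and
$\int_K\eta\f=\U(\y)=0$. Its gradient is
\[
\nabla\f=\G+\eta\,\hat\n\otimes\nabla\hat\sigma,\qquad
\G=\hat\sigma\,\nabla(\eta\hat\n).
\]
The second term tends to zero in $L^1$ by (\ref{eq:sigma}). Since $|\hat\n|=1$,
the first satisfies
\[
\int_K|\G|^2=\int_K\hat\sigma^2\big(|\nabla\eta|^2+\eta^2|\nabla\hat\n|^2\big)
\le3\theta^2+J(\y).
\]
In particular $\f$ is bounded in $W^{1,1}(\Rr^3)$. By Rellich's theorem, along
a subsequence, $\f\to\f_*$ in $L^1$, and then $\G\to\nabla\f_*$ weakly in
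$L^2(\Rr^3)$. Hence $\f_*\in W^{1,2}_0(K;\Rr^3)$ and $\int_K\eta\f_*=0$, while
$|\f_*|=\theta\eta$ by (\ref{eq:sigma}). Each component of $\f_*$ is
orthogonal to the first eigenfunction of $K$, so
\[
6\theta^2=6\int_K|\f_*|^2\le\int_K|\nabla\f_*|^2\le3\theta^2+J_* .\qquad\Box
\]

\medskip
\textit{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}:} Since
$3\theta^2=\frac{25}{12}>2$, Propositions~\ref{prop:upper}
and~\ref{prop:lower} are incompatible. The sequence in
Proposition~\ref{prop:seq} therefore cannot exist. This proves
Theorem~\ref{thm:2}, and with it Theorem~\ref{thm:1}. $\Box$

\subsection{The Sobolev condition on $\n$}
\label{sec:director}

This supplement justifies the comment after Theorem~\ref{thm:1}. Here, and
only here, we use the standard facts that a global minimizer solves the
Euler-Lagrange equations, is smooth on $\overline B$, and is real analytic in
$B$ (see \cite{mz}).

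\begin{proposition}\label{prop:director}
Let $a>0$. If a global minimizer $\Q$ has a repeated eigenvalue at every
point, then it is purely uniaxial in the sense of (\ref{eq:uni}).
\end{proposition}

\textit{Proof:} The closed cone $\Ccal=\{s\N(\n);\ s\ge0,\ \n\in S^2\}$ meets
$-\Ccal$ only at $0$, and $\Q$ takes values in $\Ccal\cup(-\Ccal)$. Hence $\Q$
vanishes on the boundary of the open set $\{\tr\Q^3<0\}$. This set is empty,
since otherwise reversing the sign of $\Q$ on it would lower the energy. So
$\Q$ takes values in $\Ccal$.

Suppose that $\Q(\x_0)=0$, and let $\Pv$ be the first non-zero homogeneous
term in the Taylor series of $\Q$ at $\x_0$. It takes values in $\Ccal$, and
it is harmonic because the Euler-Lagrange equations give
$|\Delta\Q|\le C|\Q|$. Assume that $\Pv(\e)=0$ for some $\e\ne0$. The first
non-zero Taylor term of $\Pv$ at $\e$ is then harmonic, $\Ccal$-valued and
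homogeneous of some degree $j\ge1$. By Euler's identity for $\Pv$, it is
constant in the direction $\e$. Such a polynomial changes sign under the
rotation by $\pi/j$ about $\e$, which contradicts $\Ccal\cap(-\Ccal)=\{0\}$.

Thus $\Pv$ vanishes only at the origin. It follows that $\x_0$ is an isolated
zero and that $|\nabla\Q|/|\Q|\le C/|\x-\x_0|$ near $\x_0$. As $\Q\ne0$ on
$\partial B$, there are finitely many zeros, and their complement in
$\overline B$ is simply connected. There $\Q/|\Q|$ lifts to a smooth
unit-vector field $\n$ with $\Q/|\Q|=\N(\n)$, and the gradient bound gives
$\n\in W^{1,2}(B;S^2)$. $\Box$

\end{document}
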